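\documentclass[10pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

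\begin{document}

\title{Nonlinear Widder theorems for forward Epstein--Zin recursive utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the ill-posed forward Epstein--Zin HJB SPDE with volatility proportional to utility, without separability or growth assumptions. Every regular solution is consistent and is determined by its initial datum. We classify the solutions, path by path, by measures on an interval of risk tolerances. In the Black and Scholes market the classification is complete for all preference parameters. When the Epstein--Zin parameter $\lambda$ is positive, every measure of the additive theory occurs. When $\lambda$ is negative, the dual equation is of Burgers--Fisher--KPP type and the measures are confined to an explicit window. In contrast, for constant discounting and zero forward volatility, a Sharpe ratio with conditional full support rules out all non-separable solutions unless preferences are additive.
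\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns the existence, uniqueness and classification of forward recursive utilities outside the homothetic class. A forward criterion starts from an initial utility and evolves through an HJB equation posed in the unstable direction of time. Most initial utilities generate no solution, so the basic problem is to find all the solutions that do exist.

For criteria with zero volatility and no consumption, this problem was solved by \citet{MZ10}; see also \citet{BRT09}. Duality turns the equation into the ill-posed heat equation, and the theorem of \citet{W63} identifies its positive solutions with measures. \citet{K20} added time-additive consumption, which produces a source term. \citet{NT17} and \citet{ASS20} treated factor models that can be linearized. All these results rest on linearity.

Forward recursive utilities were introduced by \citet{BMZ26}, henceforth BMZ. They derive the HJB SPDE and a verification theorem, and they solve the Epstein--Zin equation under the ansatz $U(t,x)=\Phi_tx^{1-\gamma}/(1-\gamma)$. They point out that general existence, uniqueness and regularity results for forward SPDEs are missing, and that duality no longer linearizes the equation.

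We keep their modeling inputs, an intensity $\Psi$ and a volatility $\delta(t,x)=U(t,x)\delta^\Phi_t$, and we drop the ansatz. Let $\gamma$ be the risk aversion, $\eta$ the elasticity of intertemporal substitution, and $\lambda=(1-\gamma)/(1-1/\eta)$. We obtain four results.

\begin{itemize}
\item Every regular solution is smooth in wealth, is consistent, and is determined by its initial datum (Theorem~\ref{thm:wp}).
\item For $\lambda>0$, the solutions along each path of the inputs are in bijection with the same measures as in the additive theory (Theorem~\ref{thm:pos}).
\item For $\lambda<0$, which includes the empirically relevant range $\gamma>1$, $\eta>1$, the answer is different. The measures live on an explicit window of risk tolerances around $1/\gamma$. Its edges carry solutions with no counterpart in the linear theory (Theorem~\ref{thm:neg}).
\item The additive criteria of \citet{MZ10} exist in every It\^o market. This feature is lost under recursive aggregation. If $\Psi$ is constant, $\delta^\Phi=0$, $\lambda\ne1$ and the Sharpe ratio has conditional full support, then every solution is separable (Theorem~\ref{thm:rigid}).
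\end{itemize}

For $\lambda<0$, our problem is related to the classification of entire solutions of the Fisher--KPP equation. \citet{HN01} constructed such solutions from measures, by approximation from remote times, and \citet{GWZ26} recently proved that these are dense among all entire solutions with values in $[0,1]$. Those results concern bounded solutions and reactions that do not involve the gradient. Our nonlinearity depends on the gradient and no bound is assumed. The gradient term produces the pulled--pushed transition studied by \citet{AHR21} for the Burgers--FKPP equation, and this affects the classification. We borrow the Appell transformation from \citet{W63}, moving Dirichlet barriers from \citet{B83} and \citet{HNRR13}, and the initial trace viewpoint from \citet{MV99}.

Our results have three limitations. We do not treat volatilities that are not proportional to $U$. Theorem~\ref{thm:neg} requires an exponential decay rate for the preference intensity, as in the Black and Scholes market. For random intensities not covered by Theorem~\ref{thm:rigid}, our existence criterion is necessary and sufficient but implicit.

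\medskip
\noindent\textbf{Organization of the paper.} In section~\ref{sec:2}, we reduce the SPDE to a semilinear equation and state the general results. Section~\ref{sec:3} contains the two classification theorems and the Black and Scholes example. Section~\ref{sec:4} treats stochastic Sharpe ratios. The longer proofs are in the four Appendices.

\section{The forward Epstein--Zin recursive SPDE}\label{sec:2}

We work in the possibly incomplete It\^o-diffusion market of BMZ. The filtration is the augmented filtration of a multidimensional Brownian motion $W$. The volatility matrix $\sigma$ has full row rank, the market price of risk $\theta\in\operatorname{Im}\sigma^\top$ is locally square integrable, and wealth satisfies
\[
dX_t=X_t\pi_t^\top\sigma_t(dW_t+\theta_t\,dt)-c_t\,dt .
\]
Fix $\gamma,\eta\in(0,\infty)\setminus\{1\}$ and set
\[
\kappa=\frac{1-\gamma}{\gamma},\qquad \ell=\frac{\lambda}{\gamma\eta},\qquad p=1-\frac1\ell=\eta\Bigl(1-\frac1\lambda\Bigr).
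\]
Then $\kappa=\ell(\eta-1)$ and $\gamma\kappa p=1-\gamma\eta$. The additive case is $\lambda=1$, or equivalently $\ell=1$. The aggregator is
\[
F(t,c,u)=\frac{\Psi_t}{1-1/\eta}\Bigl(c^{1-1/\eta}\bigl((1-\gamma)u\bigr)^{1-1/\lambda}-(1-\gamma)u\Bigr).
\]
Given a progressively measurable, locally square integrable process $\delta^\Phi$, let
\[
\vartheta_t=\theta_t+\sigma_t^+\sigma_t\delta_t^\Phi,\qquad a_t=|\vartheta_t|^2,\qquad A_t=\int_0^ta_s\,ds .
\]
With volatility $U\delta^\Phi$, the forward Epstein--Zin SPDE of BMZ is
\begin{equation}\label{spde}
dU=\Bigl(\frac{a_tU_x^2}{2U_{xx}}-\frac{\Psi_t^\eta}{\eta-1}U_x^{1-\eta}\bigl((1-\gamma)U\bigr)^p+\lambda\Psi_tU\Bigr)dt+U(\delta_t^\Phi)^\top dW_t,\qquad U(0,\cdot)=u_0 .
\end{equation}

\begin{assumption}\label{asm}
The processes $\Psi$ and $a$ are adapted, continuous and strictly positive, and $A_\infty=\infty$.
\end{assumption}

\begin{definition}
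A \emph{regular solution} is an adapted solution of \eqref{spde} on $[0,\infty)\times(0,\infty)$ such that, almost surely, $U,U_x,U_{xx}$ are continuous, $(1-\gamma)U>0$, $U_x>0>U_{xx}$, and the Inada conditions $U_x(t,0+)=\infty$, $U_x(t,\infty)=0$ hold.
\end{definition}

\subsection{Reduction to a semilinear equation}

Let $dL_t=L_t(\lambda\Psi_t\,dt+(\delta_t^\Phi)^\top dW_t)$ with $L_0=1$. Define
\[
\fa_t=\Psi_t^\eta L_t^{-\eta/\lambda}e^{(\eta-1)A_t/(2\gamma)},\qquad k(A_t)=\frac{\fa_t}{a_t},\qquad K(t)=\int_t^\infty k(s)\,ds .
\]
The process $\fa$ is the rate at which the preference budget of BMZ is spent, and $k$ is the same rate on the clock $A$. We write
\[
h_\rho(t,\xi)=e^{\rho\xi-\rho^2t/2},\qquad h_\circ=h_{-1/\gamma},
\]
and a prime denotes $\partial_\xi$.

\begin{definition}
For a continuous function $k>0$, let $\cS(k)$ be the set of $v\in C^{1,2}([0,\infty)\times\R)$ such that
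\begin{equation}\label{E}
v_t+\tfrac12v''+\ell k(t)\,g^p=0,\qquad g:=v+\gamma v'>0,
\end{equation}
and such that $I:=(v+v'/\kappa)/h_\circ$ satisfies $I'>0$ and $I(t,\R)=(0,\infty)$ for every $t$.
\end{definition}

We associate $U$ and $v$ through
\begin{equation}\label{dual}
\sup_{x>0}\Bigl(\frac{U(t,x)}{L_t}-xy\Bigr)=\frac{y^{-\kappa}}{\kappa}\,e^{-\kappa A_t/(2\gamma)}\,v(A_t,\xi),\qquad \xi=-\log y-\bigl(\kappa+\tfrac12\bigr)A_t .
\end{equation}

\begin{proposition}\label{prop:red}
The field $U$ is a regular solution if and only if $v(A_t,\cdot)$ is adapted and $v\in\cS(k)$ almost surely. At the wealth level $x=I(A_t,\xi)$, the feedback controls are
\begin{equation}\label{fb}
x\sigma_t^\top\pi^\star(t,x)=I'(A_t,\xi)\,\vartheta_t,\qquad c^\star(t,x)=\fa_t\,(g^p/h_\circ)(A_t,\xi).
\end{equation}
\end{proposition}

\begin{proof}
By It\^o's formula, \eqref{spde} holds if and only if $\bar U=U/L$ is $C^1$ in time and
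\[
\bar U_t=\frac{a\bar U_x^2}{2\bar U_{xx}}-\frac{\Psi^\eta L^{-\eta/\lambda}}{\eta-1}\,\bar U_x^{1-\eta}\bigl((1-\gamma)\bar U\bigr)^p .
\]
Let $\widetilde U$ be the left side of \eqref{dual}. At $y=\bar U_x$ we have $\widetilde U_t=\bar U_t$, $\widetilde U_y=-x$ and $\widetilde U_{yy}=-1/\bar U_{xx}$. Hence
\[
\widetilde U_t+\frac a2y^2\widetilde U_{yy}+\frac{\Psi^\eta L^{-\eta/\lambda}}{\eta-1}\,y^{1-\eta}\bigl((1-\gamma)(\widetilde U-y\widetilde U_y)\bigr)^p=0 .
\]
From \eqref{dual}, $-\widetilde U_y=I$ and $(1-\gamma)(\widetilde U-y\widetilde U_y)=y^{-\kappa}e^{-\kappa A/(2\gamma)}g$. Since $(1-p)\kappa=\eta-1$, the powers of $y$ cancel and we obtain \eqref{E}. Each step is reversible. Finally, substitute these relations in $x\sigma^\top\pi^\star=-\vartheta U_x/U_{xx}$ and $c^\star=(\Psi/U_x)^\eta((1-\gamma)U)^p$.
\end{proof}

\subsection{Existence, uniqueness and consistency}

Let $v_0$ be the function associated with $u_0$ by \eqref{dual} at $t=0$.

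\begin{theorem}\label{thm:wp}
Let Assumption~\ref{asm} hold.

\smallskip\noindent (i) \textit{Viability.} Every $v\in\cS(k)$ satisfies $g^{1/\ell}\ge K$. In particular, if a regular solution exists, then
\begin{equation}\label{via}
\inf_{x>0}\ \bigl((1-\gamma)u_0(x)\bigr)^{\gamma\eta/\lambda}\,u_0'(x)^{\eta-1}\ \ge\ \int_0^\infty\fa_t\,dt\qquad\text{almost surely.}
\end{equation}

\noindent (ii) \textit{Consistency.} Every regular solution is $C^\infty$ in $x$. The pair $(U,F)$ is a consistent forward aggregator system in the sense of BMZ, and the controls \eqref{fb} are admissible and optimal.

\smallskip\noindent (iii) \textit{Uniqueness.} There is at most one regular solution with a given initial datum.

\smallskip\noindent (iv) \textit{Existence.} A regular solution exists if and only if, almost surely, $v_0$ is the initial value of an element of $\cS(k)$.
\end{theorem}

\begin{proof}
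See Appendix~\ref{app:A}.
\end{proof}

For $u_0=\varphi x^{1-\gamma}/(1-\gamma)$, the left side of \eqref{via} equals $\varphi^{\eta/\lambda}$, and we recover condition (V3) of BMZ. By (iv), it remains to describe $\cS(k)$.

\section{Nonlinear Widder theorems}\label{sec:3}

In the absence of consumption, $h_\rho$ corresponds to the power criterion with relative risk tolerance $\rho+1/\gamma$. The sign condition $(1-\gamma)U>0$ suggests the interval
\[
J_0=\Bigl[-\frac1\gamma,\,1-\frac1\gamma\Bigr]\ \text{ if }\gamma>1,\qquad J_0=\Bigl[1-\frac1\gamma,\,\infty\Bigr)\ \text{ if }\gamma<1 .
\]
For a measure $\nu$, let $h_\nu=\int h_\rho\,\nu(d\rho)$. Let $B$ be an auxiliary one-dimensional Brownian motion. We attach to $v$ the measures $\nu_t$ defined by
\begin{equation}\label{nut}
\int\psi\,d\nu_t=\E\bigl[\psi(B_t/t)\,v(t,B_t)\bigr],\qquad t>0 .
\end{equation}
If $v=h_\nu$, then $\nu_t\to\nu$ weakly as $t\to\infty$.

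\subsection{The case \texorpdfstring{$\lambda>0$}{lambda>0}}

\begin{theorem}\label{thm:pos}
Let $\lambda>0$ and let $k>0$ be continuous. Then $\cS(k)$ is nonempty if and only if $K(0)<\infty$. In this case, $\nu_t$ has a weak limit $\nu$ for every $v\in\cS(k)$. The map $v\mapsto\nu$ is a bijection from $\cS(k)$ onto the nonnegative measures on $J_0\setminus\{-1/\gamma\}$ such that
\[
\int e^{\rho\xi}\,\nu(d\rho)<\infty\qquad\text{for all }\xi\in\R .
\]
Moreover, for $\ep\in(0,1]$ there is a constant $C_\ep=C(\ep,\gamma,\eta)$ such that
\begin{equation}\label{sand}
h_\nu(t,\xi)\le v(t,\xi)\le c_\ep\,h_\nu(t,\xi+\ep)+C_\ep K(t)^\ell,\qquad c_\ep=(1+\ep)^2e^{\ep/\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

The zero measure gives the Merton solution $v=K^\ell$. For $\lambda=1$ we have $v=K+h_\nu$, which is the decomposition of \citet{K20}.

\subsection{The case \texorpdfstring{$\lambda<0$}{lambda<0}}

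Here $p>1$, and the nonlinear term is an absorption. If $k(t)=k_0e^{-\chi t}$ with $\chi>0$, then $G=g/K^\ell$ satisfies
\[
G_t+\tfrac12G''+|\ell|\chi\bigl(G-G^p-\gamma(G^p)'\bigr)=0 .
\]
After time reversal, this is a generalized Burgers--Fisher--KPP equation, and forward utilities are ancient solutions of it.

\begin{theorem}\label{thm:neg}
Let $\lambda<0$, and let $k$ be continuous with $C^{-1}\le k(t)e^{\chi t}\le C$ for some constants $C$ and $\chi$. If $\chi\le0$, then $\cS(k)$ is empty. If $\chi>0$, set
\[
\rho_*=\sqrt{2|\ell|\chi},\qquad J=J_0\cap[-\rho_*,\rho_*].
\]
Then $K^\ell\in\cS(k)$, and for every other $v\in\cS(k)$ the weak limit
\[
\mu=\lim_{t\to\infty}\,(\rho_*^2-\rho^2)^+\,\nu_t(d\rho)
\]
exists. The map $v\mapsto\mu$ is a bijection from $\cS(k)\setminus\{K^\ell\}$ onto the nonzero finite nonnegative measures on $J$, with one exception. If $\gamma>1$ and $\gamma\rho_*>1$, the multiples of $\delta_{-1/\gamma}$ must be removed.
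\end{theorem}

\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

\begin{remark}
An atom of $\mu$ at $\pm\rho_*$ forces the mass of $\nu_t$ to diverge, so such a solution is not asymptotic to any $h_\nu$. The exceptional measures also give solutions of \eqref{E}, but with $I$ bounded. They describe an investor who is satiated at a finite wealth. The threshold $\gamma\rho_*=1$ is the pulled--pushed transition.
\end{remark}

\subsection{The Black and Scholes market}

Let $|\theta|>0$ and $\Psi>0$ be constant, let $\delta^\Phi=0$, and set $\bar\chi=\eta\Psi+(1-\eta)|\theta|^2/(2\gamma)$. Then
\[
k(t)=\Psi^\eta|\theta|^{-2}e^{-\bar\chi t/|\theta|^2}
\]
is deterministic, so Theorems~\ref{thm:wp}, \ref{thm:pos} and~\ref{thm:neg} list all regular solutions for all $(\gamma,\eta)$. Solutions exist if and only if $\bar\chi>0$. The separable solutions of BMZ are $v=(K+c)^\ell$ with $c\ge0$. For $c>0$ their measures are concentrated at $\rho=0$, and every measure that charges $\R\setminus\{0\}$ gives a non-homothetic criterion.

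For $\lambda<0$, the risk tolerances $r=\rho+1/\gamma$ that occur satisfy
\[
\Bigl|r-\frac1\gamma\Bigr|\le\frac1{|\theta|}\sqrt{\frac{2|\lambda|\bar\chi}{\gamma\eta}} .
\]
The window shrinks to the point $1/\gamma$ as $\bar\chi\downarrow0$. For $\gamma=5$, $\eta=1.5$, $\Psi=0.02$ and $|\theta|=0.4$, the admissible range is approximately $0\le r\le0.86$.

\begin{remark}\label{rem:tuned}
The function $k$ can be deterministic in a stochastic market. Let $\delta^\Phi=0$ and let $|\theta|$ be continuous, bounded and bounded away from zero. Take $k(t)=k_0e^{-\chi t}$ with $\chi$ large, and set
\[
\psi_t=\bigl(k(A_t)\,a_t\,e^{(1-\eta)A_t/(2\gamma)}\bigr)^{1/\eta}.
\]
For small $k_0$ we have $\int_0^\infty\psi<1$, and the input $\Psi_t=\psi_t/(1-\int_0^t\psi)$ produces this $k$. The classification then holds unchanged.
\end{remark}

\section{Stochastic Sharpe ratios}\label{sec:4}

When $k$ is random, the same $v_0$ must be admissible along almost every path. This is very restrictive. Following \citet{GRS08}, we say that $a$ has \emph{conditional full support} if, for all $t<T$, the conditional law of $(a_s)_{s\in[t,T]}$ given $\mathcal F_t$ almost surely charges every nonempty open set of positive continuous paths starting at $a_t$.

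\begin{theorem}[Rigidity]\label{thm:rigid}
Let Assumption~\ref{asm} hold, with $\Psi$ constant and $\delta^\Phi=0$. Suppose that $a=|\theta|^2$ has conditional full support.

\smallskip\noindent (i) If $\eta>1$, there is no regular solution.

\smallskip\noindent (ii) If $\eta<1$ and $\lambda\ne1$, the regular solutions are exactly the separable ones with
\[
u_0(x)=\varphi\,\frac{x^{1-\gamma}}{1-\gamma},\qquad\varphi^{\eta/\lambda}\ge\frac{\Psi^{\eta-1}}{\eta}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:D}.
\end{proof}

The theorem applies to the Heston market of BMZ, where $a$ is a positive multiple of a Cox--Ingersoll--Ross process satisfying the Feller condition. The hypothesis $\lambda\ne1$ is necessary. For $\lambda=1$ and $\eta<1$, the function
\[
v(t,\xi)=h_\nu(t,\xi)+\frac{\Psi^{\eta-1}}\eta-\int_0^tk(s)\,ds
\]
gives a regular solution for every $\nu$ as in Theorem~\ref{thm:pos}.

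\appendix

\section{A priori bounds and the proof of Theorem~\ref{thm:wp}}\label{app:A}

Let $P_t$ be the semigroup of $B$, and write
\[
\cH=\partial_t+\tfrac12\partial_\xi^2,\qquad Df=f+\gamma f',\qquad D^{-1}f(\xi)=\frac1\gamma\int_0^\infty e^{-s/\gamma}f(\xi-s)\,ds .
\]
We call $f$ caloric if $\cH f=0$ and supercaloric if $\cH f\le0$. Note that $Df\ge0$ if and only if $f/h_\circ$ is nondecreasing in $\xi$. Since the equations run backward, interior parabolic estimates hold up to $t=0$. We also use the following three results.

\begin{itemize}
\item \emph{Maximum principle} \citep[see][]{A68}. Suppose that $\cH f+b_1f'+(b_2f)'+b_0f\le0$ weakly on $[0,T)\times\R$, with bounded $b_i$. If $f$ is continuous up to $T$, $f\ge-Ce^{C|\xi|}$ and $f(T,\cdot)\ge0$, then $f\ge0$.
\item \emph{Widder's theorem} \citep{W63}. Every nonnegative caloric function on $[0,\infty)\times\R$ equals $h_\nu$ for a unique nonnegative measure $\nu$.
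\item \emph{Backward uniqueness} \citep{ESS03}. Let $f\in C^{1,2}([0,T]\times(-\infty,R])$ satisfy $|\cH f|\le C(|f|+|f'|)$, $|f|\le Ce^{C\xi^2}$ and $f(0,\cdot)=0$. Then $f\equiv0$.
\end{itemize}

By bootstrapping, a solution of \eqref{E} is smooth in $\xi$, and its $\xi$-derivatives are $C^1$ in $t$. Set
\[
N=\ell kg^p,\qquad q=kg^{-1/\ell},\qquad b=\gamma(\ell-1)q,\qquad j=v+\frac{v'}\kappa=h_\circ I,\qquad n=g+\frac{g'}\kappa=\gamma h_\circ I' .
\]
Then $g=\gamma v+(1-\gamma)j$, and differentiating \eqref{E} gives
\begin{align}
&\cH g+bg'+\ell qg=0,\label{eg}\\
&\cH I+(b-1/\gamma)I'+kg^p/h_\circ=0,\label{eI}\\
&\cH n+(\ell-1)D(qn)+(1-\gamma\eta)qn+\gamma\eta\,qg=0.\label{en}
\end{align}
The difference $d=v_1-v_2$ of two solutions satisfies
\begin{equation}\label{ed}
\cH d+\beta Dd=0,\qquad\beta=\ell k\,\frac{g_1^p-g_2^p}{g_1-g_2},
\end{equation}
and $\beta$ lies between $(\ell-1)q_1$ and $(\ell-1)q_2$.

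\begin{lemma}\label{lem:el}
Every $v\in\cS(k)$ satisfies
\begin{equation}\label{shape}
g>0,\qquad n\ge0,\qquad v=D^{-1}g .
\end{equation}
Conditions \eqref{shape} imply that $v'/v\in J_0$, that $I(t,-\infty)=0$, that $g\ge\gamma v$ if $\gamma<1$, and that
\begin{equation}\label{M}
g(t,\xi)\le C\ep^{-1}v(t,\xi+\ep),\qquad0<\ep\le1,\quad C=C(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
We have $(e^{\kappa\xi}v)'=\kappa Ie^{-\xi-t/(2\gamma^2)}$. For $v\in\cS(k)$, l'H\^opital's rule therefore gives $v/h_\circ\to0$ as $\xi\to-\infty$. Hence $v=D^{-1}g$.

Now assume \eqref{shape}. The function $\kappa e^{\kappa\xi}g$ is nondecreasing, and $D^{-1}$ preserves this property, so $j\ge0$. Together with $g>0$, this gives $v'/v\in J_0$.

If $\gamma>1$, then $g\le\gamma v\le\gamma e^{1/\gamma}v(\cdot+\ep)$. If $\gamma<1$, then $g\ge\gamma v$. In that case also $g\ge e^{-\kappa}g(t,\xi)$ on $[\xi,\xi+\ep]$, and integration gives \eqref{M}. In both cases $0\le j\le Cv(\cdot+1)=o(h_\circ)$ as $\xi\to-\infty$.
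\end{proof}

\begin{proposition}\label{prop:bound}
Every $v\in\cS(k)$ satisfies $g^{1/\ell}\ge K$, that is, $q\le k/K$.
\end{proposition}

\begin{proof}
Fix $T$ and let $G_T(t)=(\int_t^Tk)^\ell$, so that $\dot G_T+\ell kG_T^p=0$. Let $X$ solve $dX_s=b(s,X_s)\,ds+dB_s$ with $X_t=\xi$, up to its explosion time. By \eqref{eg}, the process $g(s,X_s)+\int N$ is a local martingale.

\step{Step 1. Reduction to non-explosion.} Suppose that $X$ does not explode by time $T$. If $\ell<0$, suppose also that $g$ is bounded on $[0,T]\times\R$.

If $\ell\ge1$, then $g^{1/\ell}+\int k$ is a nonnegative local supermartingale along $X$. If $0<\ell<1$, then $p<0$ and $(G_T-g)^+$ is a bounded local submartingale that vanishes at $T$. If $\ell<0$, the same is true of $(g-G_T)^+$. In each case $g(t,\xi)^{1/\ell}\ge\int_t^Tk$, and we let $T\to\infty$. The remaining steps verify the two assumptions.

\step{Step 2. The case $\ell\ge1$.} Since $b\ge0$, explosion can occur only to $+\infty$. Changing the drift to $b-1/\gamma$ gives an equivalent law on $[t,T]$. Under this law, \eqref{eI} makes $I(s,X_s)$ a nonnegative local supermartingale, so it stays bounded. By Dini's theorem, $I\to\infty$ as $\xi\to\infty$, uniformly on $[0,T]$. Thus there is no explosion.

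\step{Step 3. The case $0<\ell<1$, $\gamma>1$.} Let $Q_s=\int_t^sq$. Then $X_s=\xi+B_s-B_t-\gamma(1-\ell)Q_s$, so explosion means that $Q\to\infty$ and $X\to-\infty$. Since $e^{\kappa\xi}g$ is nonincreasing, $g\ge ce^{|\kappa|\xi}$ on $[0,T]\times(-\infty,0]$. Moreover, $\ell-(\gamma-1)(1-\ell)=\lambda>0$. Near an explosion, the positive local martingale $ge^{\ell Q}$ would therefore exceed a positive random multiple of $e^{\lambda Q}$. This is impossible.

\step{Step 4. The case $0<\ell<1$, $\gamma<1$.} Here $v$ is positive and supercaloric, and $p<0$. By \eqref{M} and Jensen's inequality,
\[
e^{1/\gamma}v(t,\xi+1)\ge v(t,\xi)\ge\int_t^{T+1}P_{s-t}N(s)(\xi)\,ds\ge c\,v(t,\xi+1)^p\int_t^{T+1}k .
\]
Hence $v$ is bounded away from zero on $[0,T]\times\R$. So is $g\ge\gamma v$, and therefore $b$ is bounded.

\step{Step 5. The case $\ell<0$.} On $\{t<T+1,\ \xi<R\}$, consider
\[
\bar v=2G_{T+1}+\ep h_\circ+M(R-\xi)^{-2/(p-1)} .
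\]
For large $M$, independent of $R$ and $\ep$, superadditivity of the $p$th power gives $\cH\bar v+\ell k(D\bar v)^p<0$. We have $v<\bar v$ near $t=T+1$ and near $\xi=R$. The same holds as $\xi\to-\infty$, because $v/h_\circ\to0$ uniformly by Dini's theorem.

At a positive maximum of $v-\bar v$, we would have $\cH v\le\cH\bar v$ and $Dv>D\bar v$, which contradicts \eqref{E}. Letting $\ep\to0$ and $R\to\infty$ gives $v\le2G_{T+1}$. By \eqref{M}, both $g$ and $b$ are bounded on $[0,T]\times\R$.
\end{proof}

Suppose now that $K(0)<\infty$. For $T\le\infty$, let $\cC_T$ be the set of solutions of \eqref{E} on $[0,T)\times\R$ that satisfy \eqref{shape} and $g^{1/\ell}\ge K$. Its elements also satisfy $v^{1/\ell}\ge K$. We have shown that $\cS(k)\subset\cC_\infty$.

\begin{proposition}\label{prop:inada}
An element of $\cC_\infty$ belongs to $\cS(k)$, unless $\gamma>1$ and $v\le Ch_\circ$ for all large $t$.
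\end{proposition}

\begin{proof}
At a zero of $n\ge0$, equation \eqref{en} would give $\gamma\eta qg\le0$. Hence $I'>0$. By Lemma~\ref{lem:el}, it remains to study $I(t,\infty)$.

Suppose that $I(t_0,\cdot)\le\bar x$. Consider the diffusion with drift $b-1/\gamma$ started at $(t_0,\xi)$. This drift is bounded on finite time intervals. Apply \eqref{eI} along the diffusion, let $\xi\to\infty$, and use Fatou's lemma. We find that $I(s,\cdot)\le\bar x$ for all $s\ge t_0$. We also find that, for almost every $s>t_0$, the source
\[
kg^p/h_\circ=k(s)\,e^{s/(2\gamma^2)}e^{\eta\xi}\Lambda^p,\qquad\Lambda=e^{\kappa\xi}g,
\]
does not tend to infinity with $\xi$. Since $\Lambda'=\kappa\gamma e^{-\xi-s/(2\gamma^2)}I'$, the limit $\Lambda(s,\infty)$ exists and is finite. It must then be zero.

This forces $\kappa<0$, that is, $\gamma>1$. It also gives $\gamma e^{\kappa\xi}v=\Lambda+(\gamma-1)e^{\kappa\xi}j\to0$. Integrating $(e^{\kappa\xi}v)'=\kappa Ie^{-\xi-s/(2\gamma^2)}$ from $+\infty$ yields $v\le|\kappa|\bar xh_\circ$. By continuity, this holds for all $s\ge t_0$.
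\end{proof}

\begin{lemma}[Approximation and compactness]\label{lem:app}
(i) Let $\nu\ne0$ have finite support in $J_0\setminus\{-1/\gamma\}$, and let $T<\infty$. There is $v^T\in\cC_T$ such that
\begin{equation}\label{term}
g^T(T)=\bigl((Dh_\nu(T))^{1/\ell}+K(T)\bigr)^\ell,\qquad v^T(t)=P_{T-t}v^T(T)+\int_t^TP_{s-t}N(s)\,ds .
\end{equation}

\noindent (ii) Let $v_i\in\cC_{T_i}$ be locally uniformly bounded, with $T_i\to\infty$ or $T_i=\infty$. Then a subsequence converges in $C^{1,2}_{\mathrm{loc}}$ to some $v$. If $v/h_\circ\to0$ as $\xi\to-\infty$, then either $v\in\cC_\infty$, or $\ell<0$ and $v$ vanishes for all large $t$.
\end{lemma}

\begin{proof}
(i) Project the argument of $g\mapsto\ell kg^p$ onto $[K^\ell,\infty)$ if $\ell>0$, and onto $[0,K^\ell]$ if $\ell<0$. The resulting function $\widetilde N$ is Lipschitz in $g$, uniformly on $[0,T]$. Let $\Theta=1+\sum_ie^{\rho_i\xi}$, where the $\rho_i$ are the atoms of $\nu$. In the supremum norm with weight $1/\Theta$, the operator $DP_s$ has norm $O(s^{-1/2})$ for $s\le T$. Picard iteration therefore solves $\cH g+D\widetilde N(g)=0$ with the terminal value in \eqref{term}.

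The function $K^\ell$ solves the same equation, and so does $0$ if $\ell<0$. Comparison and the strong maximum principle give $g>0$ and $g^{1/\ell}\ge K$. Thus $\widetilde N=N$. Since all $\rho_i>-1/\gamma$, the function $v^T=D^{-1}g$ is finite and satisfies \eqref{E} and \eqref{term}.

Local estimates for \eqref{eg} show that $g'$ is continuous up to $T$ and that $|g'|\le C\Theta$. At time $T$, the ratio $g'/g$ lies between $0$ and $(Dh_\nu)'/Dh_\nu$. It therefore belongs to $J_0$, which gives $n(T)\ge0$. The maximum principle applied to \eqref{en} yields $n\ge0$.

(ii) By \eqref{M}, the $g_i$ are locally bounded. They solve \eqref{eg}, whose coefficients are bounded through $q_i\le k/K$. Interior estimates give the convergence, and the weak inequalities pass to the limit. If $\ell>0$, then $g\ge K^\ell>0$. If $\ell<0$ and $g$ has a zero, then $g$ vanishes at all later times by the strong maximum principle.
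\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Part (i) is Proposition~\ref{prop:bound}. At $t=0$, it gives \eqref{via} because $g=(1-\gamma)u_0(x)\,u_0'(x)^\kappa$.

(ii) Smoothness of $v$ and the inequality $I'>0$ give smoothness of $U$. By \eqref{eI}, \eqref{fb} and It\^o's formula, $X_t=I(A_t,\xi_t)$ solves the feedback wealth equation if and only if
\[
d\xi_t=\vartheta_t^\top(dW_t+\theta_t\,dt)+a_t\bigl(b(A_t,\xi_t)-1/\gamma\bigr)\,dt .
\]
The function $b$ is locally Lipschitz in $\xi$, and it is pathwise bounded on finite horizons by (i). So this equation has a unique global strong solution. Hence the feedback wealth equation has a unique, strictly positive strong solution. Along it, $c^\star$ and $|\sigma^\top\pi^\star|$ are continuous and $c^\star>0$, so the controls are admissible.

Theorem~2.10 of BMZ states that a smooth solution of the SPDE with $U_{xx}<0$ is consistent, and that its feedback controls are optimal, whenever these conditions on the wealth equation and the controls hold. This proves (ii).

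(iii) Let $v_i\in\cS(k_i)$ have the same initial value, where $k_1=k_2$ on $[0,T]$. By (i), the coefficient $\beta$ in \eqref{ed} is bounded on $[0,T]\times\R$. Since $v_i/h_\circ$ is increasing, $|d|\le Ch_\circ$ on $[0,T]\times(-\infty,R]$ for each $R$. Backward uniqueness gives $v_1=v_2$ on $[0,T]\times\R$.

(iv) Necessity follows from Proposition~\ref{prop:red}. For sufficiency, only adaptedness has to be checked. The pairs $(k,v)$ with $v\in\cS(k)$ and $v(0)=v_0$ form a Borel subset of $C\times C^{1,2}$. By the proof of (iii), their restrictions to $[0,T]$ form an analytic set which is a graph. By Souslin's theorem, $v|_{[0,T]}$ is a Borel function of $k|_{[0,T]}$. The latter is $\mathcal F_t$-measurable on $\{A_t\ge T\}$, so $v(A_t,\cdot)$ is adapted.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{app:B}

Here $\ell>0$. The condition $K(0)<\infty$ is necessary by Proposition~\ref{prop:bound}, and we assume it. Since $v\ge K^\ell$ on $\cC_\infty$, Proposition~\ref{prop:inada} gives $\cS(k)=\cC_\infty$.

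\step{Step 1. An upper bound.} Let $v\in\cC_T$ with $T\le\infty$. Suppose that $v=h+\Pi$, where $\Pi(t)=\int_t^TP_{s-t}N(s)\,ds$, $h\ge0$ and $Dh\ge0$. We claim that
\begin{equation}\label{up}
v(t,\xi)\le(1+\ep)e^{\ep/\gamma}h(t,\xi+\ep)+C_\ep K(t)^\ell .
\end{equation}
If $\ell\le1$, then $N\le\ell kK^{\ell-1}$. Thus $\Pi\le K^\ell$, and \eqref{up} follows.

If $\ell>1$, then $0<p<1$. Jensen's inequality, \eqref{M} and the supercaloricity of $v$ give, for $0<\ep'\le1$,
\begin{equation}\label{jen}
\Pi(t,\xi)\le C(\ep')^{-p}\,v(t,\xi+\ep')^p\int_t^Tk .
\end{equation}
By Young's inequality, for each $\varsigma>0$,
\[
v(t,\xi)\le h(t,\xi)+\varsigma\,v(t,\xi+\ep')+C_\varsigma(\ep')^{1-\ell}K(t)^\ell .
\]
Choose $\varsigma<2^{1-\ell}$ with $(1-\varsigma)^{-1}\le1+\ep$, and iterate with $\ep'=\ep2^{-i}$, $i\ge1$. The resulting series converges. Since $h\le e^{\ep/\gamma}h(t,\xi+\ep)$ on $[\xi,\xi+\ep]$, we obtain \eqref{up}.

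\step{Step 2. The measure.} Let $v\in\cS(k)$. As $v$ is positive and supercaloric, it has the Riesz decomposition
\[
v=h+\Pi,\qquad\Pi(t)=\int_t^\infty P_{s-t}N(s)\,ds,
\]
with $h\ge0$ caloric. By Widder's theorem, $h=h_\nu$. Since $P_{T-t}\Pi(T)\to0$, we have $h(t)=\lim_TP_{T-t}v(T)$ and $\nu_t\to\nu$.

By Lemma~\ref{lem:el}, $e^{-\rho\xi}v$ is monotone when $\rho$ is a finite endpoint of $J_0$. This property passes to $h$, and it forces $\operatorname{supp}\nu\subset J_0$. There is no atom at $-1/\gamma$, because $h/h_\circ\le v/h_\circ\to0$ as $\xi\to-\infty$. Step~1 now gives \eqref{sand}.

\step{Step 3. Injectivity.} Let $v_1,v_2\in\cS(k)$ have the same measure, and set $\tilde v=c_\ep v_2(\cdot,\cdot+\ep)$. Since $c_\ep>1$ and $p<1$, the function $\tilde v$ is a supersolution of \eqref{E}, and $D\tilde v\ge K^\ell$. Hence $d=v_1-\tilde v$ satisfies $\cH d+\beta Dd\ge0$, with
\[
|\beta|\le|\ell-1|\,k/K,\qquad\beta\le(\ell-1)^+k/K .
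\]
By \eqref{sand}, $d\le C_\ep K^\ell$. The maximum principle on $[t,T]$ gives
\[
d(t,\xi)\le C_\ep K(T)^\ell\Bigl(\frac{K(t)}{K(T)}\Bigr)^{(\ell-1)^+}\longrightarrow0\qquad\text{as }T\to\infty .
\]
Letting $\ep\to0$ gives $v_1\le v_2$. By symmetry, $v_1=v_2$.

\step{Step 4. Surjectivity.} For $\nu=0$, take $v=K^\ell$. For finitely supported $\nu\ne0$, the terminal value \eqref{term} satisfies
\[
h_\nu\le v^T\le(1+\ep)h_\nu+C_\ep K^\ell\qquad\text{at time }T .
\]
By Step~1, $v^T$ satisfies \eqref{sand} on $[0,T]$.

For general $\nu$, choose finitely supported measures $\nu^i$ on $J_0\setminus\{-1/\gamma\}$ with $h_{\nu^i}\to h_\nu$ locally uniformly, and let $T_i\to\infty$. Lemma~\ref{lem:app}(ii) gives a limit $v$ that satisfies \eqref{sand}. Since $\nu(\{-1/\gamma\})=0$, we have $v/h_\circ\to0$ as $\xi\to-\infty$. Thus $v\in\cS(k)$. By \eqref{sand}, its caloric part lies between $h_\nu$ and $c_\ep h_\nu(\cdot,\cdot+\ep)$ for every $\ep$, so it equals $h_\nu$.\qed

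\section{Proof of Theorem~\ref{thm:neg}}\label{app:C}

If $\chi\le0$, then $K=\infty$, and $\cS(k)$ is empty by Proposition~\ref{prop:bound}. Let $\chi>0$. Clearly $K^\ell\in\cS(k)$. Set $\varpi=|\ell|\chi=\rho_*^2/2$, so that $K^\ell\asymp e^{\varpi t}$. For $v\in\cC_\infty$, write
\[
u=e^{-\varpi t}v,\qquad\hat g=e^{-\varpi t}g .
\]
Both functions are bounded, and $q\asymp\hat g^{p-1}$, with constants that do not depend on $v$. We first classify $\cC_\infty$, and we return to $\cS(k)$ in Step~8.

\step{Step 1. Control of the gradient term.} Let $|\xi_1-\xi_2|\le1$. Apply the Feynman--Kac and Girsanov formulas to \eqref{eg} on $[t,t+1]$. This gives
\[
\hat g(t,\xi_i)=\E\bigl[M_i\,\hat g(t+1,\xi_1+B_1)\bigr],\qquad i=1,2,
\]
where all positive and negative moments of $M_i>0$ are uniformly bounded. Since $\hat g$ is bounded, H\"older's inequality yields $\hat g(t,\xi_1)\le C_\ep\hat g(t,\xi_2)^{1-\ep}$. As $u=D^{-1}\hat g$, it follows that $\hat g\le C_\ep u^{1-\ep}$. Taking $\ep=(p-1)/(2p)$, we obtain
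\begin{equation}\label{V}
\cH v=Vv,\qquad0\le V\le C_1u^\alpha,\qquad\alpha=(p-1)/2 .
\end{equation}
Consequently, $u$ obeys a comparison principle with every subsolution $\underline u$ such that, for some $\ep>0$,
\begin{equation}\label{sub}
\cH\underline u+(\varpi-\ep)\underline u=0,\qquad0\le\underline u\le(\ep/C_1)^{1/\alpha}.
\end{equation}

\step{Step 2. A polynomial bound.} Suppose that $v\ge\varsigma K^\ell$ for some $\varsigma\in(0,1)$. Comparison on $[0,T]$ gives $v\ge(K+(\varsigma^{1/\ell}-1)K(T))^\ell$. Letting $T\to\infty$ shows that $v=K^\ell$. From now on we assume $v\ne K^\ell$, so that $\inf u=0$. We claim that
\begin{equation}\label{poly}
u(T,\xi)\le CT^Ce^{\xi^2/(2T)-\varpi T},\qquad T\ge1,\quad|\xi|\le\rho_*T .
\end{equation}

Choose $(t_0,\xi_0)$ with $u(t_0,\xi_0)<\varsigma_0:=(\varpi/4C_1)^{1/\alpha}$. Set $R=\pi\sqrt{2/\varpi}$ and $\xi_1=\xi_0-R/2$. For $t_1>t_0$, consider on $[t_0,t_1]\times[\xi_1,\xi_1+R]$ the function
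\[
\underline u=\varsigma e^{\varpi(t_1-t)/2}\cos\frac{\pi(\xi-\xi_0)}R,\qquad\varsigma=\min\bigl\{e^{-R/\gamma}u(t_1,\xi_1),\ \varsigma_0e^{-\varpi(t_1-t_0)/2}\bigr\}.
\]
It satisfies \eqref{sub} with $\ep=\varpi/4$. It lies below $u$ at time $t_1$, because $e^{\xi/\gamma}u$ is increasing. Evaluating $\underline u\le u$ at $(t_0,\xi_0)$ shows that the minimum is attained by its first term, and that
\begin{equation}\label{hair}
u(t_1,\xi_1)\le Ce^{-\varpi t_1/2}.
\end{equation}

Now fix $M$ with $M\varpi/2>1/\alpha+3/2$. For large $T$, let $t_1=M\log T$ and $\rho=(\xi-\xi_1)/(T-t_1)$. If $|\rho|>\rho_*$, then \eqref{poly} follows from the boundedness of $u$. Otherwise, put $\Omega=e^{(\varpi-\rho^2/2)(T-t_1)}$ and
\[
z(t,x)=\begin{cases}\xi_1+\rho(t-t_1)+2-x,&\rho\ge0,\\ x-\xi_1-\rho(t-t_1)+1,&\rho<0.\end{cases}
\]
Let $\zeta(s,z)$ solve $\zeta_s=\frac12\zeta_{zz}$ on $z>0$, with zero boundary value and initial value $\mathbf 1_{[1,2]}$. On $\{z>0,\ t_1\le t\le T\}$, the function
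\[
\underline u=\varsigma e^{(\varpi-\rho^2/2-1/T)(T-t)-|\rho|z}\,\zeta(T-t,z),\qquad\varsigma=\min\bigl\{e^{-1/\gamma}u(T,\xi),\ (C_1T)^{-1/\alpha}\Omega^{-1}\bigr\},
\]
satisfies \eqref{sub} with $\ep=1/T$. At time $T$ it is supported in $[\xi,\xi+1]$ and lies below $u$. Since $\zeta(s,z)\ge cs^{-3/2}$ for $s\ge1$ and $z\in\{1,2\}$, comparison and \eqref{hair} give
\[
c\,\varsigma\,\Omega\,T^{-3/2}\le u(t_1,\xi_1)\le CT^{-M\varpi/2}.
\]
By the choice of $M$, the minimum is again attained by its first term, and $u(T,\xi)\le C/\Omega$. This proves \eqref{poly}.

\step{Step 3. Finite weighted mass.} Let $\phi_s$ be the centered Gaussian density with variance $s$. For $0<s\le1$ and $|\rho|\le\rho_*$, define the Appell transform
\[
w(s,\rho)=\phi_s(\rho)\,v(1/s,\rho/s),\qquad\Delta(\rho)=\rho_*^2-\rho^2 .
\]
Then $w(s,\cdot)$ is the density of $\nu_{1/s}$, and the transform of $h_{\rho'}$ is $\phi_s(\rho-\rho')$. Moreover,
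\[
w_s-\tfrac12w_{\rho\rho}=-f,\qquad f=s^{-2}Vw\ge0,\qquad u=\sqrt{2\pi s}\,w\,e^{-\Delta/(2s)} .
\]
By \eqref{poly}, $w\le Cs^{-C}$. At $\rho=\pm\rho_*$ we have $w\le C\fb$, where
\[
\fb=\phi_s(\rho-\rho_*)+\phi_s(\rho+\rho_*)\le s^{-1/2}.
\]

Let $P^0_s$ be the Dirichlet heat semigroup of $(-\rho_*,\rho_*)$, with kernel $\phi^0_s$. Its eigenfunction expansion gives $\phi_s^0(\rho,\rho')\le Cs^{-3/2}\Delta(\rho)\Delta(\rho')$. For $s_0<s$, the maximum principle yields
\begin{equation}\label{duh}
P^0_{s-s_0}w(s_0)-\int_{s_0}^sP^0_{s-s'}f(s')\,ds'\ \le\ w(s)\ \le\ P^0_{s-s_0}w(s_0)+C\fb(s).
\end{equation}
Set $m(s)=\int\Delta w\,d\rho$. Taking $s_0=s/2$ gives
\[
w(s)\le Cs^{-3/2}\Delta\,m(s/2)+Cs^{-1/2}.
\]
Next, test the equation against $\cos(\pi\rho/2\rho_*)\asymp\Delta$. The boundary terms have a favorable sign, and we get
\[
m(s)\le Cm(1)+C\int_s^1\!\!\int\Delta f .
\]
For $M$ large, \eqref{V} and the bound $w\le Cs^{-C}$ give $f\le C$ on $\{\Delta\ge Ms\log(1/s)\}$. The complementary set has length $O(s\log(1/s))$, and $f\le Cs^{-2}w$ on it. Therefore
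\[
\int\Delta f\,d\rho\le Cs^{-2/3}\bigl(1+m(s/2)\bigr).
\]
A bound $m\le Cs^{-\theta}$ thus improves to $m\le Cs^{-(\theta-1/3)}$ if $\theta>1/3$, and to $m\le C$ if $\theta<1/3$. Starting from the polynomial bound with $3\theta\notin\mathbb N$, finitely many iterations show that $m$ is bounded.

\step{Step 4. The measure and a pointwise estimate.} Let $\mu$ be a weak limit of $\Delta w(s_0)\,d\rho$ along a sequence $s_0\to0$. The kernel $\phi^0_s(\rho,\rho')/\Delta(\rho')$ extends continuously to $\rho'=\pm\rho_*$. Set
\[
H_\mu(s,\rho)=\int\frac{\phi_s^0(\rho,\rho')}{\Delta(\rho')}\,\mu(d\rho').
\]
By \eqref{duh},
\[
H_\mu-\int_0^sP^0_{s-s'}f(s')\,ds'\le w\le H_\mu+C\fb .
\]
In the rest of this step, constants depend on $v$ only through an upper bound for the mass of $\mu$.

Put $z_\pm=(\rho_*\mp\rho)/s$ and $z=\min(z_+,z_-)$, so that $\rho_*z\le\Delta/s\le2\rho_*z$. The upper bound gives $w\le Cs^{-1/2}(1+z)$, and hence $u\le C(1+z)e^{-\rho_*z/2}$. By \eqref{V},
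\[
f\le Cs^{-5/2}e^{-cz},\qquad c=\alpha\rho_*/4 .
\]
The nonnegative functions $S_\pm=\phi_s(\rho\mp\rho_*)(1-e^{-cz_\pm})$ satisfy
\[
\bigl(\partial_s-\tfrac12\partial_\rho^2\bigr)S_\pm=\tfrac12c^2s^{-2}\phi_s(\rho\mp\rho_*)\,e^{-cz_\pm}.
\]
Where $z\le s^{-1/2}$, a constant multiple of the sum of these right sides dominates $f$. Elsewhere $f\le C$. The potential of $f$ is therefore at most $C(S_++S_-+s)$, and
\begin{equation}\label{star}
|w-H_\mu|\le C(\fb+s).
\end{equation}

We have $\int\Delta(\fb+s)\,d\rho\to0$. Also $\Delta H_\mu(s)\,d\rho\to\mu$, because $P^0_s(\psi\Delta)\to\psi\Delta$ in $C^1$ for smooth $\psi$, by odd reflection. So \eqref{star} implies that the whole family $\Delta w(s)\,d\rho$ converges to $\mu$.

Finally, $\partial_\rho\log w=(v'/v-\rho)/s$ with $v'/v\in J_0$. Combined with $w\le Cs^{-C}$, this makes $w$ exponentially small on compact sets disjoint from $J_0$. Hence $\mu$ is supported in $J$.

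\step{Step 5. Existence.} First let $\nu\ne0$ have finitely many atoms $\rho_i$, all in the interior of $J$. Choose $\ep\in(0,p-1]$ such that $(1+\ep)\rho_i^2<\rho_*^2$ and $(1+\ep)\rho_i>-1/\gamma$ for every $i$. Let $\Theta=\sum_ih_{(1+\ep)\rho_i}$. Since $h_\rho^{1+\ep}=e^{\ep(1+\ep)\rho^2t/2}h_{(1+\ep)\rho}$, there is $c>0$ such that
\[
e^{-\ep\varpi t}h_\nu^{1+\ep}\le Ce^{-ct}\Theta .
\]
The function $v^T$ of Lemma~\ref{lem:app} satisfies $v^T\le h_\nu$ by \eqref{term}. Hence $g^T\le Ch_\nu$ by \eqref{M}. It follows that
\[
|N|\le Ce^{-\ep\varpi t}(g^T)^{1+\ep}\le Ce^{-ct}\Theta .
\]
At time $T$, we also have
\[
0\le Dh_\nu-g^T\le C\,Dh_\nu\min\{1,K(Dh_\nu)^{p-1}\}\le Ce^{-cT}\Theta .
\]
Thus \eqref{term} gives $0\le h_\nu-v^T\le Ce^{-ct}\Theta$, uniformly in $T$. Letting $T\to\infty$ along a subsequence, we obtain $v\in\cC_\infty$ with $v\le h_\nu$ and with measure $\mu=\Delta\nu$.

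Any nonzero finite measure $\mu$ on $J$ is a weak limit of such measures $\mu^i$. The corresponding solutions are bounded by $K^\ell$, so a subsequence converges. Estimate \eqref{star} holds uniformly in $i$, and $H_{\mu^i}\to H_\mu$. The limit therefore satisfies \eqref{star}. In particular, it does not vanish for large $t$ and it differs from $K^\ell$. It belongs to $\cC_\infty$ and has measure $\mu$.

\step{Step 6. Comparison of two solutions at large times.} Let $v_1,v_2$ have the same measure. We allow $v_2\equiv0$, with measure $0$. The difference $d=v_1-v_2$ solves \eqref{ed}, where
\begin{equation}\label{beta}
c\max_i\hat g_i^{p-1}\le|\ell|\max_iq_i\le-\beta\le C\max_i\hat g_i^{p-1}.
\end{equation}
Use \eqref{star} on $\{|\xi|\le\rho_*t\}$, and the bound $|d|\le Ce^{\varpi t}$ elsewhere. This gives
\begin{equation}\label{d1}
|d|\le C(h_{\rho_*}+h_{-\rho_*})+\frac Ct\int_{-\rho_*}^{\rho_*}h_\rho\,d\rho,\qquad t\ge1 .
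\end{equation}
Since $\beta\le0$, a caloric function $\Gamma$ is a supersolution of \eqref{ed} wherever $D\Gamma\ge0$. This applies to $h_\rho$ when $\rho\ge-1/\gamma$. If $\gamma\rho_*\le1$, it covers all the terms in \eqref{d1}. If $\gamma\rho_*>1$, we claim that
\begin{equation}\label{d2}
|d|\le Ch_{\rho_*}+\frac Ct\Bigl(h_\circ+\int_{-1/\gamma}^{\rho_*}h_\rho\,d\rho\Bigr),\qquad t\ge1 .
\end{equation}

For $\rho<-1/\gamma$ and $\xi\ge-t/\gamma$, we have $h_\rho\le e^{-(\rho+1/\gamma)^2t/2}h_\circ$. On the ray $\xi=-t/\gamma$, this is an equality for every $\rho$. So \eqref{d1} implies \eqref{d2} for $\xi\ge-t/\gamma$. It also implies that $Y=d/h_\circ$ satisfies $|Y|\le C/t$ on the ray.

To treat $\xi<-t/\gamma$, set $Z=(v_1+v_2)/h_\circ$. This function is increasing in $\xi$. Integrating the Appell transforms of $v_1$ and $v_2$ over $[-1/\gamma,-1/\gamma+\sqrt s]$, and using the bound on $m$, shows that $Z$ is bounded on $\{t\ge1,\ \xi\le-t/\gamma\}$.

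Start the diffusion $dX_s=(\gamma\beta-1/\gamma)\,ds+dB_s$ at a point $(t,\xi)$ of this region, and stop it at the hitting time $S$ of the ray. Along $X$, the process $Y$ is a bounded martingale. By \eqref{beta}, $\cH v_i+\beta g_i\le0$, so $Z$ is a bounded supermartingale. Hence $Z$ converges and $\int^S(Z')^2\,ds<\infty$.

Consider the event $\{S=\infty,\ \lim Z>0\}$. Since the $u_i$ are bounded,
\[
\frac{Z'}Z=\frac{g_1+g_2}{\gamma(v_1+v_2)}\ge c(\hat g_1+\hat g_2).
\]
On this event we therefore have $\int^\infty(\hat g_1+\hat g_2)^2\,ds<\infty$. By \eqref{beta}, the time averages of $|\beta|$ tend to zero, so $X_s/s\to-1/\gamma$. Then
\[
u_i(s,X_s)\le Ce^{-\varpi s}h_\circ(s,X_s)=\exp\Bigl(\tfrac12\bigl(\gamma^{-2}-\rho_*^2+o(1)\bigr)s\Bigr)
\]
decays exponentially. By Step~1 and \eqref{beta}, $\int^\infty|\beta|\,ds<\infty$. It follows that $X_s+s/\gamma-B_s$ converges. As $\limsup B_s=\infty$, this contradicts $S=\infty$.

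The event is thus null, and $|Y|\le Z\to0$ on $\{S=\infty\}$. Optional stopping gives $|Y(t,\xi)|\le C/t$, which proves \eqref{d2}.

\step{Step 7. Injectivity.} Let $C_2$ dominate $\sup e^{-\varpi t}|d|$ and the constants in \eqref{d1} and \eqref{d2}. Fix $R>0$ and put $y_\pm=\rho_*t+R\mp\xi$. On $\{y_\pm\ge0\}$, define the caloric functions
\[
\Gamma_\pm=C_2\,h_{\pm\rho_*}F(t,y_\pm),\qquad F(t,y)=e^{-\rho_*R}+3\bigl(1-e^{-y/\sqrt T-t/(2T)}\bigr).
\]
We have $\Gamma_\pm\ge C_2e^{\varpi t}$ on $\{y_\pm=0\}$, and $\Gamma_\pm\ge C_2h_{\pm\rho_*}$ at $t=T$. Moreover,
\[
D\Gamma_\pm=C_2h_{\pm\rho_*}\bigl((1\pm\gamma\rho_*)F\mp\gamma F_y\bigr),\qquad0\le F_y\le3/\sqrt T .
\]
Thus $D\Gamma_+\ge0$ for large $T$, and $D\Gamma_-\ge0$ if $\gamma\rho_*\le1$.

If $\gamma\rho_*\le1$, then \eqref{d1} and the maximum principle on $\{y_+>0,\ y_->0,\ t<T\}$ give
\[
|d|\le\Gamma_++\Gamma_-+\frac{C_2}T\int_{-\rho_*}^{\rho_*}h_\rho\,d\rho .
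\]
If $\gamma\rho_*>1$, we use \eqref{d2} on $\{y_+>0,\ t<T\}$ and omit $\Gamma_-$. In both cases, letting $T\to\infty$ and then $R\to\infty$ gives $d=0$. The choice $v_2\equiv0$ shows that $\mu\ne0$. Hence $v\mapsto\mu$ is a bijection from $\cC_\infty\setminus\{K^\ell\}$ onto the nonzero finite nonnegative measures on $J$.

\step{Step 8. The Inada condition at infinity.} Suppose that $v\in\cC_\infty\setminus\cS(k)$. By Proposition~\ref{prop:inada}, $\gamma>1$ and $v\le Ch_\circ$ for large $t$. Therefore
\[
\mu\le C(\rho_*^2-\gamma^{-2})^+\,\delta_{-1/\gamma}.
\]
Since $\mu\ne0$, we are in the exceptional case of the theorem.

Conversely, suppose that $\mu$ is exceptional. Apply Step~5 with the measures $c\,\delta_{\rho_i}$, where $\rho_i\downarrow-1/\gamma$. Its solution then satisfies $v\le ch_\circ$. As $(\gamma-1)j<\gamma v$, the function $I$ is bounded, and $v\notin\cS(k)$.\qed

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:D}

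Here $\fa_t=\Psi^\eta e^{-\eta\Psi t+(\eta-1)A_t/(2\gamma)}$. If $\eta>1$, full support makes $\int_0^\infty\fa$ essentially unbounded, and (i) follows from \eqref{via}.

If $\eta<1$, the essential supremum of this integral is $\Psi^{\eta-1}/\eta$. By \eqref{via}, the bound on $\varphi$ is necessary. It is sufficient because $v=(\varphi^{\eta/\lambda}-\int_0^tk)^\ell$ is then a solution. By uniqueness, it remains to prove that $v_0$ is constant for every regular solution.

We will use the following observation. If $f\ge0$ is supercaloric and $f/h_\circ$ is nondecreasing, then
\begin{equation}\label{har}
f(0,\xi)\ge f(s,\xi)\,\E\bigl[e^{-B_s/\gamma};\,B_s\ge0\bigr].
\end{equation}

\step{Step 1. Large Sharpe ratios make $v$ a Laplace transform.} Condition on $\mathcal F_t$, let $v_*=v(A_t,\cdot)$, and measure the clock from $A_t$. For $T>0$ and $\ep\in(0,1)$, the event
\[
\{A_{t+\ep}-A_t>T,\quad A_{t+2}-A_t<T+1\}
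\]
has positive conditional probability. So there is a continuation in this event along which $v$ is a solution starting from $v_*$. On the clock interval $[0,T]$, it satisfies
\[
\int_0^Tk\le\Psi^\eta\ep,\qquad K\ge\int_{t+1}^{t+2}\fa\ge c_T>0,
\]
where $c_T$ does not depend on $\ep$.

These solutions are locally bounded, uniformly in $\ep$. This follows from $v\le K^\ell$ if $\ell<0$, and from \eqref{har} if $\ell>0$. The potential $\Pi(s)=\int_s^TP_{s'-s}N(s')\,ds'$ is $O(\ep)$ locally uniformly. Indeed, $g^p\le c_T^{\ell-1}$ if $\ell\le1$, and \eqref{jen} applies if $\ell>1$.

The function $v-\Pi$ is caloric. Letting $\ep\to0$ along a subsequence, we obtain a caloric function $f_T\ge0$ on $[0,T)\times\R$, with $f_T(0)=v_*$ and $f_T/h_\circ$ nondecreasing. By \eqref{har}, we may let $T\to\infty$ along a subsequence. Widder's theorem then shows that $v_*$ is the Laplace transform of a nonnegative measure.

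If $\lambda<0$, then $v_0$ is both convex and bounded, so it is constant and the proof is complete. Let $\lambda>0$. Almost surely, for all rational $t$, the function $v(A_t,\cdot)$ is entire and
\begin{equation}\label{ent}
|v(A_t,\zeta)|\le v(A_t,\operatorname{Re}\zeta),\qquad\zeta\in\mathbb C .
\end{equation}
By continuity and Montel's theorem, the same holds for all $t$.

\step{Step 2. Small Sharpe ratios give a first order equation.} By full support, we can choose paths along which \eqref{ent} holds and $A_2\to0$. By \eqref{har} and \eqref{ent}, the functions $v(A_t,\cdot)$, $0\le t\le1$, are uniformly bounded on compact subsets of $\mathbb C$. On the real line, $g\ge K^\ell\ge c>0$ and
\[
v(A_t)=v_0-\frac12\int_0^tv''(A_s)\,dA_s-\ell\int_0^t\fa_s\,g(A_s)^p\,ds .
\]
The first integral tends to zero, and $\fa_s\to\Psi^\eta e^{-\eta\Psi s}$. We pass to a subsequential limit and use the time variable $\tau=\int_0^t\Psi^\eta e^{-\eta\Psi s}\,ds\in[0,\tau_0]$. This gives functions $g(\tau,\cdot)$ that are entire, with $g(0,\cdot)=g_0:=Dv_0$. On the real line they satisfy $g\ge c$ and
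\[
g_\tau+\ell D(g^p)=0 .
\]

Let $q_0=g_0^{-1/\ell}$ and $\varkappa=\gamma(\ell-1)$. Since $\lambda\ne1$, we have $\varkappa\ne0$. Along the characteristics, $g^{1/\ell}$ decreases at unit rate and the position moves with speed $\varkappa g^{-1/\ell}$. Hence, for real $\zeta$,
\begin{equation}\label{char}
g\bigl(\tau,\Xi(\zeta)\bigr)=\Bigl(\frac1{q_0(\zeta)}-\tau\Bigr)^\ell,\qquad\Xi(\zeta)=\zeta-\varkappa\log\bigl(1-\tau q_0(\zeta)\bigr).
\end{equation}
Note that
\[
\Xi'=\frac{1-\tau\Theta}{1-\tau q_0},\qquad\Theta:=q_0-\varkappa q_0' .
\]

\step{Step 3. Complex characteristics cannot cross.} Suppose that $q_0$ is not constant. It extends holomorphically, without zeros, to the universal cover of $\mathbb C\setminus\{g_0=0\}$. Since $g(\tau,\cdot)$ is entire, \eqref{char} continues along every path in the cover that avoids the discrete set $\{q_0=1/\tau\}$.

Suppose that $\Theta(\zeta)=1/\tau$ for some $\tau\in(0,\tau_0]$, and that $q_0'(\zeta)\ne0$. Then $q_0(\zeta)\ne1/\tau$, so \eqref{char} continues to $\zeta$. There the derivative of its left side vanishes, while that of its right side does not. This is a contradiction. Since $q_0'$ has only countably many zeros, the open mapping theorem shows that $\Theta$ is either constant or omits the ray $(1/\tau_0,\infty)$.

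Near a zero $\zeta_*$ of $g_0$ of order $i$, we would have $\Theta\sim c(\zeta-\zeta_*)^{-1-i/\ell}$ with $c\ne0$. Along a small circle around $\zeta_*$, the modulus of $\Theta$ would be large and its argument would vary by more than $2\pi$. So $\Theta$ would be nonconstant and would meet the ray. Therefore $g_0$ has no zeros, and $\Theta$ is entire.

An entire function that omits a ray is constant. Thus $\Theta$ is constant in either case, and $q_0=\Theta+Ce^{\zeta/\varkappa}$. Since $q_0$ is bounded on $\R$, we must have $C=0$, which contradicts our assumption. Hence $g_0$ is constant, and so is $v_0=D^{-1}g_0$.\qed

\end{document}
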